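\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IPM}{\textsf{IPM}}
\newcommand{\LCE}{\textsf{LCE}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathfrak{p}}
\def\dd{\mathinner{.\,.}}
\newcommand{\defDSproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Query:} #3\end{minipage}}\par\medskip}

\title{The Optimal Trade-off for Internal Pattern Matching\\ in Small Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

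\begin{document}
\maketitle

\begin{abstract}
We study \textsc{Internal Pattern Matching} (IPM) on a read-only string $S$ of length $n$:
given fragments $P$ and $T$ of $S$ with $|T|<2|P|$, report the occurrences of $P$ in $T$.
Bathie, Charalampopoulos, and Starikovskaya [CPM 2024] determined the trade-off between extra
space and query time up to polylogarithmic factors. We determine it up to a constant factor.
Over polynomial alphabets, query time $O(\tau)$ requires
\[
\Theta\!\left(\frac{n\log n}{\tau\,\log(2+\tau/\log n)}\right)
\]
bits of extra space, up to an additive $O(\log n)$; we also give the tight bound for every
smaller alphabet. In particular, for $\tau=n^{\Omega(1)}$, a constant number of \emph{bits} per
$\tau$ letters suffices. Our data structure is built in $O(n)$ expected time using $O(n/\tau)$
words. The same bounds hold for longest common extension queries, which refutes a conjecture of
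Kosolobov. For $\tau=O(n/\log^2 n)$, we also give a deterministic construction of an IPM data
structure with $O(n/\tau)$ words and $O(\tau)$ query time.
\end{abstract}

\section{Introduction}

An internal query is a question about fragments of a string $S$ that is known in advance. Each
fragment is specified by its endpoints, so the query can be answered without reading it. A
\emph{longest common extension} (\LCE) query asks for the length of the longest common prefix of
two suffixes of $S$. An \emph{internal pattern matching} (\IPM) query~\cite{KKFL,KRRW} asks for
the occurrences of a fragment $P$ in a fragment $T$ with $|T|<2|P|$; these form an arithmetic
progression. The two queries are the non-trivial primitives of the \texttt{PILLAR}
model~\cite{CKW}, in which many algorithms for approximate pattern matching are formulated.

For a string of length $n$ over an alphabet of size $\sigma$, both queries can be answered in
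constant time using $O(n\log\sigma)$ bits~\cite{KK,KRRW}. Smaller data structures are possible
in the \emph{read-only} setting, where the letters of $S$ can be accessed one at a time and only
the additional space is counted.

For \LCE, query time $O(\tau)$ is achieved with $O(n/\tau)$ words~\cite{BGKLV}, and this
trade-off admits fast randomised~\cite{BGP} and deterministic~\cite{KS} constructions. Bille et
al.~\cite{BGSV} proved that $\Omega(n/\tau)$ bits are needed. Kosolobov~\cite{Kos} proved that,
over large alphabets, $s$ bits and query time $\tau$ satisfy $s\tau=\Omega(n\log n)$ if
$s=\Omega(n)$. He conjectured that $s\tau=\Omega(n\log s)$ holds for all $s$.

For \IPM, the best bounds that we know of are those of Bathie, Charalampopoulos, and
Starikovskaya~\cite{BCS}. For $\tau=O(n/\log^2 n)$, their data structure takes
$O((n/\tau)\log n(\log\log n)^3)$ words, answers queries in $O(\tau+\log n\log^3\log n)$ time,
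and is built deterministically in $O(n\log_{n/\tau}n+(n/\tau)\log^4 n\log\log n)$ time. They also
show that query time $\tau$ requires $\Omega(n/(\tau\log n))$ bits.

\subsection{Our Main Contribution: Optimal Small-space \IPM}

The natural target for \IPM{} is to match \LCE, with $O(n/\tau)$ words and $O(\tau)$ query time.
We reach it deterministically.

\begin{theorem}\label{thm:det}
Let $S$ be a read-only string of length $n$ over an integer alphabet. For every positive integer
$\tau=O(n/\log^2 n)$, there is a data structure of $O(n/\tau)$ words that answers \IPM{} queries
in $O(\tau)$ time. It can be built deterministically in $O(n\log_{n/\tau}n)$ time using
$O(n/\tau)$ words of extra space.
\end{theorem}

This target turns out not to be optimal for either problem. Throughout, we write
\[
\lambda=2+\frac{\tau}{\log n}\qquad\text{and}\qquad \kappa=\frac{\log n}{\log\lambda}.
\]
Our main result is that the right cost is $\Theta(\kappa)$ bits per $\tau$ letters. The value
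$\kappa$ is $\Theta(\log n)$ for $\tau=O(\log n)$, is $\Theta(\log n/\log\log n)$ for
$\tau=\log^2 n$, and is $\Theta(1)$ for $\tau=n^{\Omega(1)}$.

\begin{theorem}\label{thm:main}
Let $S$ be a read-only string of length $n$ over an integer alphabet. For every
$\tau\in[1\dd n]$, there is a data structure of $O(\kappa n/\tau+\log n)$ bits that answers
\IPM{} and \LCE{} queries deterministically in $O(\tau)$ worst-case time. The bound includes the
working space of a query. A Las Vegas algorithm builds the data structure in $O(n)$ expected time
using $O(n/\tau)$ words of extra space.
\end{theorem}

\begin{theorem}\label{thm:lb}
Let $n$ be sufficiently large, $\sigma\ge2$, and $1\le\tau\le 2^{-17}n$. Every data structure for
strings in $[0\dd\sigma)^n$ that answers \IPM{} queries deterministically, reading at most $\tau$
letters per query, uses $\Omega(\min\{n\log\sigma,\ \kappa n/\tau\})$ bits on top of the string.
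The same holds for \LCE{} queries.
\end{theorem}

Combined with the $O(n\log\sigma)$-bit data structures of~\cite{KK,KRRW}, these two theorems show
that the optimal size for query time $O(\tau)$ is $\Theta(\min\{n\log\sigma,\kappa n/\tau\})$
bits, up to an additive $O(\log n)$. The construction in Theorem~\ref{thm:main} is randomised,
and its working space can exceed the size of its output by a factor of $\log\lambda$. We do not
know how to remove these two limitations while keeping the construction time linear.

\medskip\noindent\textbf{Technical overview.}
For Theorem~\ref{thm:det}, we cut $S$ at locally consistent positions, replace each piece by a
letter, and apply the data structure of~\cite{KRRW} to the resulting short string.

For Theorem~\ref{thm:main}, we cannot afford a position, a rank, or a fingerprint for every
$\tau$ letters. We therefore use anchors that a query recomputes from a short seed, and we store
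only \emph{approximate} locations of mismatches, which the query makes exact by scanning. With
$O(n/\tau+\log n)$ bits, this reduces an \IPM{} query to a constant number of \LCE{} queries. To
answer those, we search for the two anchored fragments in a tree of depth $O(\kappa)$, using one
approximate mismatch location per level.

For Theorem~\ref{thm:lb}, we use sparse binary strings in which each block has an equal partner.
A query that compares two partners either finds many of their ones or certifies equality without
finding them. We show that both outcomes need $\Omega(\kappa)$ stored bits per block.

We build on several earlier ideas. The string of pieces is the partitioning string of Birenzwige
et al.~\cite{BGP}. Our anchors are a variant of synchronizing sets~\cite{KK}, selected by
min-wise hashing as in~\cite{BGP}. Choosing the sample of a pattern by a random order comes from
the conference version of~\cite{KRRW}. The search tree follows the String B-tree~\cite{FG}, with
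blind search implemented by Vishkin's duels~\cite{Vis}. Difference covers were used for comparing
suffixes in~\cite{BK,BGSV}, and at several scales in~\cite{GKRW}. Two of the three cases of our
lower bound adapt the arguments of~\cite{BDR} and~\cite{Kos}.

\subsection{Applications}

For $\tau=\lceil\sqrt n\rceil$, Theorem~\ref{thm:main} gives an \LCE{} data structure with
$s=\Theta(\sqrt n)$ bits and $s\tau=O(n)$. Hence \emph{Kosolobov's conjecture is false}. More
generally, the known $O(n/\tau)$-word bound for \LCE{} can be improved whenever
$\tau=\omega(\log n)$ and $\tau=o(n)$. Our results also give smaller and faster data structures
for period and cyclic equivalence queries; see Section~\ref{sec:apps}.

\section{Preliminaries}

Positions start at $0$, logarithms are binary, and $n$ exceeds a suitable constant. We use the
word RAM with $\Theta(\log n)$-bit words and the alphabet $[0\dd\sigma)$, where
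$\sigma=n^{O(1)}$. We set $b=n/\tau$ and $w=\lceil\log n\rceil$. To avoid boundary cases, we pad
$S$ with the unique letters $S[i]=\sigma+i$ for $i\ge n$. A \emph{$t$-block} is an interval
$[xt\dd(x+1)t)$ that meets $[0\dd n)$; the integer $x$ is its \emph{index}.

We write $\per(U)$ for the smallest period of $U$, $\lcp(U,V)$ for the length of the longest
common prefix of $U$ and $V$, and $\LCE(i,j)=\lcp(S[i\dd n),S[j\dd n))$. \emph{Backward} \LCE{}
queries are \LCE{} queries on the reverse of $S$. We always build \LCE{} data structures for
both directions.

\begin{fact}[Consequences of the periodicity lemma~\cite{FW}]\label{f:fw}
Let $q=\per(U)$. Every fragment of $U$ of length at least $2q$ has smallest period $q$, and
$U[0\dd q)$ occurs in $U$ only at multiples of $q$. If $|T|<2|P|$, then the occurrences of $P$
in $T$ form an arithmetic progression.
\end{fact}

\begin{fact}[\cite{BGM,FGGK}]\label{f:const}
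In linear time and $O(1)$ words, one can list the occurrences of one read-only string in another,
and one can decide whether $\per(U)\le|U|/2$ and, if so, compute $\per(U)$.
\end{fact}

\begin{fact}[\cite{KRRW}]\label{f:krrw}
A string of length $N$ over $[0\dd N^{O(1)})$ can be preprocessed deterministically in $O(N)$
time and space so that \IPM{} queries take $O(1)$ time.
\end{fact}

\begin{fact}[\cite{KS}]\label{f:ks}
For $\tau\in[4\dd O(n/\log^2n)]$, each of the following can be built deterministically in
$O(n\log_b n)$ time and $O(b)$ words: a data structure for \LCE{} with $O(\tau)$ query time; the
sparse suffix tree of any $O(b)$ suffixes; and a set $A\subseteq[0\dd n)$ of size $O(b)$ such that
\begin{enumerate}
\item[(a)] if $i,j\in[\tau\dd n-\tau)$ and $S[i-\tau\dd i+\tau]=S[j-\tau\dd j+\tau]$, then
$i\in A\iff j\in A$;
\item[(b)] if $[i\dd j]\subseteq[0\dd n)\setminus A$ and $j-i>\tau$, then
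$\per(S[i\dd j])\le\tau/4$.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{BGP}]\label{f:sst}
For any $g\ge1$ suffixes of $S$, a Las Vegas algorithm builds their sparse suffix tree in $O(n)$
expected time and $O(g)$ words.
\end{fact}

The sparse suffix tree gives the sorted order of the suffixes and the $\lcp$ values of
neighbours. From these values, a linear-size range minimum structure~\cite{BF} returns the $\lcp$
of any two strings of a sorted list in $O(1)$ time.

\paragraph{Codes.}
A non-decreasing sequence of $k$ integers in $[0\dd kD]$ can be stored in $O(k\log(2+D))$ bits
and read from left to right in $O(1)$ time per element: write the differences in Elias gamma
code, and bound the total length by concavity of the logarithm. A collection of $R$ bit strings
(\emph{records}) of total length $B$ can be stored in $O(B+R+\log n)$ bits so that each record is
located in $O(1)$ time, using a select structure built in linear time~\cite{Cla}.

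\paragraph{Hashing.}
Fix a prime $\pp\in[n^6\dd n^{O(1)}]$ larger than all letters that we access. A \emph{random
hash} is a function $\psi(U)=\phi(\sum_iU[i]r^i)\in[0\dd\pp)$, where $r$ is a uniformly random
non-zero element of $\mathbb F_\pp$ and $\phi$ is a uniformly random polynomial of degree at most
$4$ over $\mathbb F_\pp$. It is stored in $O(1)$ words. The hash of a window can be maintained in
$O(1)$ time per shift in either direction~\cite{KR}. The next lemma is standard (cf.~\cite{Ind}).

\begin{lemma}\label{l:hash}
Let $U_0,\dots,U_k$, with $1\le k\le n$, be distinct strings of the same length $O(n)$. Then
$\Pr[\psi(U_0)=\min_i\psi(U_i)]=O(1/k)$, and
$\Pr[\psi(U_0)\equiv\psi(U_1)\pmod{2^j}]\le2^{-j}+O(n^{-5})$ for every $j$.
\end{lemma}
\begin{proof}
Two given sums $\sum_iU[i]r^i$ coincide with probability $O(n/\pp)=O(n^{-5})$. If the sums are
distinct, the hash values are uniform and $5$-wise independent. This gives the second claim. For
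the first, condition also on $\psi(U_0)=u$. The number of smaller values is a sum of $4$-wise
independent indicators with mean $\mu=ku/\pp$. By the fourth moment inequality, it is zero with
probability at most $\min\{1,4/\mu^2\}$. The average of this bound over $u$ is $O(1/k)$.
\end{proof}

\section{Internal Pattern Matching}

We denote the pattern of a query by $P=S[p\dd p+m)$. If $m<16\tau$, we answer the query with
Fact~\ref{f:const}, so we assume $m\ge16\tau$. It suffices to compute $O(1)$ arithmetic
progressions of occurrences of $P$ in $S$ that together include all occurrences in $T$. Indeed,
after restricting them to $T$, the two smallest elements and the largest one determine the
answer. We start with two standard consequences of periodicity.

\begin{lemma}\label{l:filter}
Suppose that we are given a fragment $W=S[u\dd u+q)$ lying inside $P$ and positions
$e,e+q,\dots,e+kq$ at which $W$ occurs. The occurrences of $P$ that align $W$ with one of these
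positions form an arithmetic progression, which can be computed with $O(1)$ \LCE{} queries and
$O(1)$ further time.
\end{lemma}
\begin{proof}
Use \LCE{} queries in both directions to extend $W$ with period $q$ to a maximal fragment
$S[u-\alpha\dd u+\beta)$ inside $P$. Likewise, extend $S[e\dd e+q)$ to a maximal fragment
$S[e-\alpha'\dd e+\beta')$ of $S$ with period $q$; it contains all $k+1$ copies of $W$. If the
first fragment is all of $P$, then the copy at $e+jq$ yields an occurrence exactly when
$jq-\alpha\ge-\alpha'$ and $jq+\beta\le\beta'$. Otherwise, the period breaks inside $P$, to the
right or to the left of $W$. An occurrence must then satisfy $jq+\beta=\beta'$ or
$jq-\alpha=-\alpha'$, respectively. This leaves one candidate, which we test with an \LCE{} query.
\end{proof}

\begin{lemma}\label{l:periodic}
Given a fragment $R$ inside $P$ with $|R|\ge4\tau$, $|R|=\Omega(m)$, and $\per(R)\le\tau$, we can
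answer the \IPM{} query with $O(1)$ \LCE{} queries and $O(\tau)$ further time.
\end{lemma}
\begin{proof}
Compute $q=\per(R)=\per(R[0\dd2\tau))$ and let $W=R[0\dd q)$. Call the $O(1)$ multiples of
$\lfloor|R|/2\rfloor$ inside $T$ \emph{checkpoints}. If $R$ occurs at a position $r$ inside $T$,
then this occurrence contains $S[c\dd c+2q)$ for some checkpoint $c$. By Fact~\ref{f:fw}, $W$ then
occurs at exactly one position $e\in[c\dd c+q)$, and $e\equiv r\pmod q$. For each checkpoint, we
search for such a position $e$ in $O(\tau)$ time. With two \LCE{} queries, we extend it to a
maximal progression of occurrences of $W$ with difference $q$, and we apply
Lemma~\ref{l:filter}. One of these progressions contains $r$.
\end{proof}

\subsection{A Deterministic Data Structure}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We may assume $\tau\ge4$. Using Fact~\ref{f:ks}, we build the \LCE{} data structures and the set
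$A=\{a_1<\dots<a_N\}$. We call $S[a_x\dd a_{x+1})$ the $x$-th \emph{phrase}. Let
$\hat S[1\dd N)$ be a string over $[1\dd N]$ in which two letters are equal exactly when the
corresponding phrases are. To compute $\hat S$, we list $A$ in the leaf order of its sparse suffix
tree and then radix sort it stably by phrase length, in $O(b\log_bn)$ time. Equal phrases are now
consecutive, and comparing all neighbours letter by letter takes $O(n)$ time. We apply
Fact~\ref{f:krrw} to $\hat S$. We also store the successor in $A$ of each multiple of $\tau$, so
that predecessors and successors in $A$ are found in $O(\tau)$ time. All of this fits the claimed
bounds.

Consider a query, let $\ell=\lfloor m/4\rfloor\ge4\tau$, and define
\[
I_1=[p+\tau\dd p+\tau+\ell),\qquad I_2=[p+m-\tau-\ell\dd p+m-\tau).
\]
If $I_1$ or $I_2$ is disjoint from $A$, then Lemma~\ref{l:periodic} applies to the corresponding
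fragment by property~(b). Otherwise, take $a_x\in I_1$ and $a_y\in I_2$, and let
$Q=S[a_x\dd a_y)$ and $\hat Q=\hat S[x\dd y)$. Note that $|Q|\ge\ell$.

Suppose that $P$ occurs inside $T$ at $p+\Delta$. By property~(a), the positions
$a_x+\Delta,\dots,a_y+\Delta$ are consecutive elements of $A$, so they delimit an occurrence of
$\hat Q$ in $\hat S$. The corresponding copy of $Q$ contains one of the $O(1)$ multiples of $\ell$
inside $T$. For each such multiple, we find the index $c$ of the phrase containing it, if there
is one. We then issue an \IPM{} query for $\hat Q$ in $\hat S(c-|\hat Q|\dd c+|\hat Q|)$,
truncated to $\hat S$. If it returns an occurrence, let $x_0,x_0+d,\dots,x_0+kd$ be its result.
If $k=0$, we test the single candidate for $P$ with an \LCE{} query. Otherwise $d<|\hat Q|$, and
$\hat Q[0\dd d)$ occurs at every $x_0+jd$. Hence $W=S[a_x\dd a_{x+d})$ occurs at
$a_{x_0+jd}=a_{x_0}+j|W|$ for all $j\in[0\dd k]$, and we apply Lemma~\ref{l:filter}. The total
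time is $O(\tau)$.
\end{proof}

For $\tau<32w$, we have $\kappa=\Theta(\log n)$ and $\log_bn=O(1)$, so this proof also gives
Theorem~\ref{thm:main}. In Sections~\ref{sec:anchors}--\ref{sec:build}, we may therefore assume,
after rounding down, that \emph{$\tau$ is a power of two and $\tau\ge16w$}. We first bound
expected sizes; Section~\ref{sec:build} makes the bounds worst-case. All query algorithms below
use $O(1)$ words of working space.

\subsection{Anchors and Separating Sets}\label{sec:anchors}

Fix a random hash $\psi$. For a scale $t\in[3\dd n]$, write $\psi_i=\psi(S[i\dd i+t))$, and call
a position $i$ \emph{periodic} if $\per(S[i\dd i+t))\le t/3$.

\begin{definition}
A position $i\in[0\dd n)$ is a \emph{$t$-anchor} if one of the following holds:
\begin{enumerate}
\item[(1)] exactly one of $i$ and $i+1$ is periodic;
\item[(2)] no position in $[i\dd i+t]$ is periodic, and
$\min\{\psi_i,\dots,\psi_{i+t}\}\in\{\psi_i,\psi_{i+t}\}$.
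\end{enumerate}
\end{definition}

\begin{lemma}\label{l:anchors}
The $t$-anchors have the following properties.
\begin{enumerate}
\item[(a)] Whether $i\in[0\dd n)$ is an anchor depends only on the string $S[i\dd i+2t)$.
\item[(b)] If $[i\dd j)\subseteq[0\dd n)$ contains no anchor and $j-i\ge2t$, then
$\per(S[i\dd j+t))\le t/3$.
\item[(c)] Given $\psi$, the anchors of any $t$-block can be listed in a fixed order, possibly
with repetitions, in $O(t)$ worst-case time and $O(1)$ words. The expected length of this
\emph{list} is $O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property~(a) is immediate. For~(b), rule~(1) shows that either all positions in $[i\dd j]$ are
periodic or none is. If none is, let $x$ minimise $\psi_x$ over $[i\dd i+2t)$. Then $x$ is an
anchor if $x<i+t$, and $x-t$ is an anchor otherwise, a contradiction. So all are periodic.
Consecutive windows overlap in $t-1\ge2t/3$ letters, so they have the same smallest period by
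Fact~\ref{f:fw}, and this is a period of their union.

For~(c), let the block be $[s\dd s+t)$. Every window with period at most $t/3$ contains a fragment
of length $\lceil2t/3\rceil$ that starts at a multiple of $\lfloor t/3\rfloor$, and this fragment
has the same smallest period. We apply Fact~\ref{f:const} to the $O(1)$ such fragments in
$S[s\dd s+3t)$ and extend the periods that are at most $t/3$ letter by letter within this range.
This yields the periodic positions of $[s\dd s+2t)$ as $O(1)$ intervals. In particular, it yields
the anchors of type~(1), and there are $O(1)$ of them.

Next, we find the positions $i$ of the block with $\psi_i=\min\{\psi_i,\dots,\psi_{i+t}\}$. We
move $i$ from $s+t-1$ down to $s$ and maintain $c=\min\{\psi_i,\dots,\psi_{s+t-1}\}$. We also
maintain the least $j\in[s+t\dd s+2t)$ with $\psi_j<c$, taking $j=s+2t$ if there is none. Since
$c$ never increases, $j$ only moves to the right. The position $i$ qualifies exactly when
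$\psi_i=c$ and $j>i+t$. The mirror image of this scan finds the positions for which the minimum
is $\psi_{i+t}$. We output the positions $i<n$ found for which $[i\dd i+t]$ has no periodic
position.

Finally, if $[i\dd i+t]$ has no periodic position, then any two of its windows at distance at
most $t/3$ are distinct. By Lemma~\ref{l:hash}, each of the two scans outputs $i$ with
probability $O(1/t)$.
\end{proof}

Any $k$ distinct strings can be told apart using $k-1$ positions (cf.~\cite{Bon}). The next lemma
observes that these positions are much cheaper to describe approximately.

\begin{lemma}\label{l:sep}
For any $k\ge1$ distinct strings of length $L$ and any $t\in[1\dd L]$, there is a
\emph{separating set} $J\subseteq[0\dd L)$ of size at most $t+k$ that contains the first mismatch
of every two of the strings. It can be stored in $O(k\log(2L/t))$ bits and listed in increasing
order in $O(t+k)$ time.
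\end{lemma}
\begin{proof}
Sort the strings. The $\lcp$ of any two of them equals the $\lcp$ of some pair of neighbours. Let
$c=\lceil t/k\rceil$, and let $J$ be the union of the intervals $[xc\dd(x+1)c)\cap[0\dd L)$ that
contain one of these $k-1$ values. We store $k$ and the sorted indices $x$, each of which is at
most $kL/t$.
\end{proof}

\subsection{From \IPM{} to \LCE}

\begin{lemma}\label{l:ipm}
There is a randomly constructed data structure of expected size $O(b+\log n)$ bits, whose
construction fails with probability $o(1)$, that answers every \IPM{} query with $O(1)$ \LCE{}
queries and $O(\tau)$ further time.
\end{lemma}
\begin{proof}
In this proof, anchors are $\tau$-anchors, and $\psi'$ is a random hash independent of $\psi$.
There is one level for each $L=2^h\tau$ with $h\ge2$ and $4L\le n$. At this level, let
$F_a=S[a\dd a+2L)$ for each anchor $a$, and order the distinct strings $F_a$ uniformly at random.
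The \emph{minimum} of an interval is the least $F_a$, in this order, over the anchors $a$ in the
interval. A \emph{key} of an $L$-block $B$ is the minimum of some prefix or suffix of $B$.

\medskip\noindent\textbf{Data structure.}
Consider an $L$-block $B$ with $k$ keys, and let $K\ge k$ be the total length of the lists of its
$\tau$-blocks. The \emph{address} of an anchor in $B$ specifies its $\tau$-block and its index in
that block's list. It takes $O(h+\log(K+2))$ bits and is decoded in $O(\tau)$ time by
Lemma~\ref{l:anchors}(c). If $B$ has no anchor, its record only says so. Otherwise, the record
stores $k$, $K$, and:
\begin{itemize}
\item the address of a \emph{sample}, that is, an anchor $a\in B$ for which $F_a$ is the minimum
of $B$;
\item a separating set $J$ for the keys, with $t=\tau$; we write $X|_J$ for the subsequence of $X$
at the positions of $J$;
\item the least $j$ for which the values $\psi'(X|_J)\bmod2^j$ are distinct over the keys $X$;
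\item for each key $X$, this $j$-bit value and the addresses of the first, second (if any), and
last occurrences of $X$ that start in $B$.
\end{itemize}
All occurrences of a key are anchors by Lemma~\ref{l:anchors}(a). Those starting in $B$ form an
arithmetic progression with difference less than $L$ by Fact~\ref{f:fw}, so the three addresses
describe them all. The construction \emph{fails} if, for some block, $k>8\log n$ or no suitable
$j$ exists.

\medskip\noindent\textbf{Size.}
Fix $\psi$. The prefix minima of $B$ are the left-to-right minima of a random permutation of
$K'\le\min\{K,n\}$ elements. Their number $\nu$ is a sum of independent indicators with means
$1,1/2,\dots,1/K'$. Thus $\mathbb E[\nu]=O(\log(K+2))$ and $\mathbb E[2^\nu]=K'+1$, and so
$\Pr[\nu>4\log n]=O(n^{-3})$. The same holds for the suffix minima.

The strings $X|_J$ are distinct for distinct keys. By Lemma~\ref{l:hash} and a union bound over
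pairs of keys, a suitable $j$ exists with probability $1-O(n^{-3})$. If we cap $j$ at
$\lceil\log\pp\rceil$, the same bound gives $\mathbb E[j]=O(\log(k+2))$ for any fixed set of keys.
There are $O(n)$ blocks over all levels, so the failure probability is $o(1)$.

The record of $B$ takes $O((k+1)(h+\log(K+2)+j))$ bits, which in expectation is
$O(h\log^2(K+2))=O(h\sqrt{K+1})$. Level $h$ has $O(b/2^h)$ blocks, and their values $K$ sum to
$O(b)$ in expectation over $\psi$. By the Cauchy--Schwarz and Jensen inequalities, the level takes
$O(hb/2^{h/2})$ bits in expectation. These bounds sum to $O(b)$. The two hashes take $O(\log n)$
bits, and the random orders are not stored.

\medskip\noindent\textbf{Query.}
Choose the level with $4L\le m<8L$ and an $L$-block $B\subseteq[p\dd p+2L)$. If $B$ has no anchor,
then Lemma~\ref{l:anchors}(b) lets us apply Lemma~\ref{l:periodic} to the fragment at $B$.
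Otherwise, we decode the sample $a$ of $B$ and set $X=F_a$.

Suppose that $P$ occurs inside $T$ at $p+\Delta$. For every $i\in B$, the fragment
$S[i\dd i+2L)$ lies inside $P$. Hence the anchors of $B+\Delta$ are the shifted anchors of $B$,
with the same strings $F$, and $X$ is the minimum of $B+\Delta$. Let $B'$ be the $L$-block that
contains $a+\Delta$. The interval $B'\cap(B+\Delta)$ is a prefix or a suffix of $B'$, and its
minimum is $X$. Therefore $X$ is a key of $B'$.

We thus process each of the $O(1)$ blocks $B'$ that meet $T$ and contain an anchor. Using its
record, we compute $\psi'(X|_J)\bmod2^j$ and look for this value among the keys, in
$O(\tau+k)=O(\tau)$ time. If it is present, we decode the corresponding addresses and test with an
\LCE{} query whether $X$ occurs at the first one. This test succeeds exactly when $X$ is a key of
$B'$, and then we know all occurrences of $X$ starting in $B'$. If there is only one, we test the
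resulting candidate for $P$ directly. If they form a progression with difference $q$, we apply
Lemma~\ref{l:filter} to $W=S[a\dd a+q)$.
\end{proof}

\subsection{Longest Common Extensions}

Write $\LCE_L(i,j)=\min\{\LCE(i,j),L\}$. The factor $\kappa$ arises in the following auxiliary
problem.

\defDSproblem{Anchored \LCE}{A read-only string $S$, a set $\mathcal A\subseteq[0\dd n]$, and a
length $L=O(n)$. The preprocessing assigns a \emph{label} to each position of $\mathcal A$.}{Given
distinct $a,a'\in\mathcal A$ and their labels, return $\LCE_L(a,a')$.}

\begin{lemma}\label{l:anchored}
Let $2w\le t\le\min\{L,n\}$. \textsc{Anchored} \LCE{} queries can be answered in $O(t)$ time using
a data structure of $O(|\mathcal A|\log(2L/t))$ bits and labels of
$O\bigl(\frac{\log n}{\log(t/w)}\log(2L/t)\bigr)$ bits. Alternatively, they can be answered in
$O(1)$ time using $O(|\mathcal A|\log n)$ bits and labels of $O(\log n)$ bits.
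\end{lemma}
\begin{proof}
For the second solution, we label each suffix with its rank and use range minima.

For the first, let $X_1<\dots<X_g$ be the distinct strings $S[a\dd a+L)$ with $a\in\mathcal A$. If
$g\le w$, we store a separating set for them and use empty labels. A query compares its two
strings on this set from left to right. The first mismatch found is the answer, and the strings
are equal if there is none.

Now let $g>w$. We call $X_1,X_{1+w},X_{1+2w},\dots$ and $X_g$ \emph{splitters}, and denote the
splitters by $Y_1<Y_2<\cdots$. We store a starting position of each splitter and a range minimum
structure that returns the $\lcp$ of any two splitters. This takes $O(g/w)$ words, that is, $O(g)$
bits. For each $\alpha$, we also store a separating set for the at most $w+1$ strings $X_i$ with
$Y_\alpha\le X_i\le Y_{\alpha+1}$. These sets take $O(g\log(2L/t))$ bits in total.

\medskip\noindent\textbf{Locating a string among the splitters.}
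Let $X=S[a\dd a+L)$ for some $a\in\mathcal A$, and set
\[
f=\lfloor t/w\rfloor\ge2,\qquad \rho=\lceil\log n/\log f\rceil\le w,\qquad c=\lceil t/\rho\rceil.
\]
We maintain indices $\alpha<\beta$ with $Y_\alpha\le X\le Y_\beta$, starting with the first and
the last splitter. In each of $\rho$ rounds, the \emph{pivots} are $Y_\beta$ and every
$\lceil(\beta-\alpha)/f\rceil$-th splitter from $Y_\alpha$ up to $Y_\beta$. There are at most
$f+1$ pivots. A round has three steps.

\emph{Step 1: find a pivot $Y$ maximising $\lcp(X,Y)$.} We scan the pivots and keep a current
winner $Y$. For the next pivot $Y'$, we let $d=\lcp(Y,Y')$ and replace $Y$ by $Y'$ if
$X[d]=Y'[d]$. If $\lcp(X,Y)\ne\lcp(X,Y')$, then $d$ is the smaller of these two values, and only
the pivot with the larger value agrees with $X$ at $d$. So the final winner is as required.

\emph{Step 2: compute $\ell=\lcp(X,Y)$.} The label of $a$ supplies $\lfloor\ell/c\rfloor$. We
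compare $X$ and $Y$ from position $c\lfloor\ell/c\rfloor$ until we reach a mismatch or their end.

\emph{Step 3: narrow the range.} By the maximality of $\ell$, each pivot $Y'$ satisfies
$\lcp(X,Y')=\min\{\ell,\lcp(Y,Y')\}$. One more letter comparison then orders $X$ and $Y'$. We
replace $Y_\alpha,Y_\beta$ with the first two consecutive pivots that enclose $X$.

The $\rho$ rounds take $O(\rho(f+c))=O(t)$ time. Since $f^\rho\ge n$, we end with
$\beta=\alpha+1$, and we know $\lcp(X,Y_\alpha)$ and $\lcp(X,Y_{\alpha+1})$.

In each round, the value $\ell$ is attained by one of the two enclosing pivots, and both remain
pivots in the next round. Hence the values $\lfloor\ell/c\rfloor$ form a non-decreasing sequence of
$\rho$ integers that are at most $\rho L/t$. This sequence is the label of $a$, and it takes
$O(\rho\log(2L/t))$ bits.

\medskip\noindent\textbf{Query.}
We locate the two strings $X$ and $X'$, obtaining indices $\alpha\le\alpha'$ without loss of
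generality. If $\alpha=\alpha'$, we compare $X$ and $X'$ on the separating set stored for
$\alpha$, in $O(t+w)=O(t)$ time. Otherwise $X\le Y_{\alpha+1}\le Y_{\alpha'}\le X'$, and the
answer is the minimum of $\lcp(X,Y_{\alpha+1})$, $\lcp(Y_{\alpha+1},Y_{\alpha'})$, and
$\lcp(Y_{\alpha'},X')$.
\end{proof}

We next pass from selected positions to all positions of selected blocks.

\begin{lemma}\label{l:blocks}
Let $t$ and $L$ be as in Lemma~\ref{l:anchored}, and let $G$ be a set of $t$-blocks, each of whose
records can be located in $O(1)$ time. There is a data structure that computes $\LCE_L(i,j)$ in
$O(t)$ time for all $i,j<n$ lying in blocks of $G$. Apart from $\psi$, its expected size is
$O\bigl(|G|\frac{\log n}{\log(t/w)}\log(2L/t)\bigr)$ bits or, alternatively, $O(|G|\log n)$ bits.
\end{lemma}
\begin{proof}
For each $B=[s\dd s+t)\in G$, we put into $\mathcal A$ the $t$-anchors of $B$ and of the next two
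$t$-blocks. If $q=\per(S[s+t\dd s+3t))$ is at most $t/3$, let $e_B\le n$ be the first position
$e\ge s+3t$ with $S[e]\ne S[e-q]$. If $e_B<s+t+L$, we call $e_B$ \emph{near} and put it into
$\mathcal A$ too. The expected size of $\mathcal A$ is $O(|G|)$, and we apply
Lemma~\ref{l:anchored} to it.

The record of $B$ stores the labels of the entries of the three lists in order, padded to a common
length. If $e_B$ is near, it also stores the label of $e_B$ and $\lfloor(e_B-s)/t\rfloor$. From
this number, we recover $e_B$ in $O(t)$ time by computing $q$ and scanning one block. The size
bounds follow.

Consider a query with $i\ne j$, where $i\in B$ and $j\in B'$. We compare $S[i\dd i+4t)$ and
$S[j\dd j+4t)$, and we are done if they differ. Otherwise, both lie within $S[0\dd n)$, and we
generate the lists of the blocks concerned.

\textbf{Case I:} there is an anchor $i+d$ with $0\le d<2t$. Then $j+d$ is an anchor too. Their
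indices in the lists locate their labels, and we return $\min\{L,d+\LCE_L(i+d,j+d)\}$.

\textbf{Case II:} there is no such anchor. By Lemma~\ref{l:anchors}(b), the equal strings
$S[i\dd i+3t)$ and $S[j\dd j+3t)$ have smallest period $q\le t/3$. By Fact~\ref{f:fw}, both $e_B$
and $e_{B'}$ are defined with this same $q$. The period $q$ extends for exactly $\ell=e_B-i$
letters from $i$ and for exactly $\ell'=e_{B'}-j$ letters from $j$. We can compute each of these
lengths unless the corresponding end is not near, in which case the length exceeds $L$. If
$\min\{\ell,\ell'\}\ge L$, we return $L$. Otherwise, if $\ell\ne\ell'$, we return
$\min\{\ell,\ell'\}$. In the remaining case both ends are near, and we return
$\min\{L,\ell+\LCE_L(e_B,e_{B'})\}$.
\end{proof}

\begin{lemma}\label{l:lce}
There is a data structure of expected size $O(\kappa b+\log n)$ bits that answers \LCE{} queries
in $O(\tau)$ time.
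\end{lemma}
\begin{proof}
Let $H$ be the largest integer with $4^H\le\tau/w$. Then $H\ge2$ and $\kappa=\Theta(\log n/H)$.
For $h\in[0\dd H]$, define
\[
t_h=\tau/2^h,\qquad v_h=4^h,\qquad D_h=2v_h^2t_h=2\cdot8^h\tau,
\]
and let $L_h=D_{h+1}$ for $h<H$ and $L_H=n$. Note that $t_h\ge2^Hw$. Level $h$ exists if
$D_h\le n$. Its set $G_h$ consists of the $t_h$-blocks whose index $x$ satisfies $x\bmod v_h=0$ or
$x\bmod v_h^2<v_h$. We have $|G_h|=O(n/(t_hv_h))=O(b/2^h)$, and the rank of a block in $G_h$ is
computable by arithmetic.

We apply Lemma~\ref{l:blocks} to $(t_h,L_h,G_h)$, using the first size bound for $h<H$ and the
second for $h=H$. For $h<H$, we have $\log(t_h/w)\ge H$ and $\log(2L_h/t_h)=4h+5$. The expected
total size is therefore
\[
O\Bigl(\sum_{h<H}\frac{b}{2^h}\cdot\frac{\log n}{H}\cdot(h+1)+\frac{b\log n}{2^H}\Bigr)
=O(\kappa b).
\]

To answer a query $(i,j)$, we first compare $D_0=2\tau$ letters. If this does not give the answer,
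we visit the levels in order, with the invariant that $\LCE(i,j)\ge D_h$ on entering level $h$.
In particular, this level exists. Writing $t=t_h$ and $v=v_h$, we choose $d_0\in[0\dd v^2t)$ such
that $v^2t$ divides $j+d_0$. We then choose $d_1\in[0\dd vt)$ such that $vt$ divides $i+d_0+d_1$.
The shift $d=d_0+d_1$ is less than $D_h$, and both $i+d$ and $j+d$ lie in blocks of $G_h$. We
compute $\ell=\LCE_{L_h}(i+d,j+d)$. If $\ell<L_h$ or $h=H$, the answer is $d+\ell$. Otherwise
$\LCE(i,j)\ge D_{h+1}$, and we continue. The total time is $O(\tau+\sum_ht_h)=O(\tau)$.
\end{proof}

\subsection{Construction}\label{sec:build}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We combine Lemma~\ref{l:ipm} with Lemma~\ref{l:lce} for $S$ and for its reverse. There are
$O(\log(2b))$ levels and $O(b)$ records, and we store all the records in one collection. A query
finds the first record of each level by summing the record counts of the preceding levels, which
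takes $O(\log n)=O(\tau)$ time overall.

The total length of the lists that we use and the total number of keys are both $O(b)$ in
expectation, and the expected size of the data structure is $O(\kappa b+\log n)$ bits. We restart
the construction as soon as one of these three quantities exceeds a large constant times its
bound, or a failure occurs in Lemma~\ref{l:ipm}. By Markov's inequality, an attempt succeeds with
probability at least $1/2$, and the resulting data structure answers all queries correctly. It
remains to implement an attempt in $O(n)$ expected time and $O(b)$ words. Recall that
$b\log n=O(n)$.

\emph{Positions.} We generate the lists of all $\tau$-blocks in $O(n)$ time. The lists and the
periods $q$ needed for $G_h$ take $O(|G_h|t_h)=O(n/4^h)$ time. Each position $e_B$ equals
$s+t+q+\LCE(s+t,s+t+q)$, so one application of Fact~\ref{f:sst} to $O(b)$ suffixes gives all of
them. We apply Fact~\ref{f:sst} again to all anchors and all positions $e_B$, on the string
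$S[0\dd n]$. We can now compare any two of these $O(b)$ suffixes, and compute their $\lcp$, in
constant time. For any one level, a pass over the sorted suffixes gives the sorted distinct
fragments of the required length. These passes take $O(b\log n)$ time in total.

\emph{Records for} \LCE. We compute each label by running the search of Lemma~\ref{l:anchored},
taking the values $\ell$ from the sorted suffixes. This costs $O(\tau)$ time per label. The
separating sets cost $O(\log n)$ time per string.

\emph{Records for} \IPM. At each level, we draw the random order in $O(b)$ time. A constant number
of scans of each block then finds its sample, its keys, and their occurrences, in $O(b)$ time for
the level. A block has $O(\log n)$ keys, so its separating set, its hash values, and $j$ can be
computed in $O(\tau)$ time per key.

The total time is $O(n+b\tau+b\log n)=O(n)$. We reuse $O(b)$ words of working space across the
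levels.
\end{proof}

\subsection{Lower Bound for an \IPM{} Data Structure}

We work in the non-uniform cell-probe model. A data structure assigns an $s$-bit \emph{index} to
each string. For each query and each value of the index, a deterministic decision tree probes at
most $\tau$ letters and gives an answer, which must be correct if the index is that of the string.
A single \IPM{} or \LCE{} query tests whether two fragments of the same length are equal.

Set $\eps=2^{-12}$. For a \emph{digit} $\xi\in[0\dd\ell)$, let $\enc(\xi)=0^\xi10^{\ell-1-\xi}$,
and encode sequences of digits by concatenation. All strings below are padded with zeros to length
$n$.

\begin{lemma}\label{l:search}
Let $\xi_1,\dots,\xi_M$ be independent uniform digits. Consider a deterministic adaptive procedure
that asks at most $\eps M\ell$ questions of the form ``is $\xi_u=c$?''. It receives positive
answers for at least $M/2$ of the digits with probability at most $(2\ee\eps)^{M/2}$.
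\end{lemma}
\begin{proof}
We may assume that no question is repeated. Let $r=\lceil M/2\rceil$ and
$Q=\lfloor\eps M\ell\rfloor$, and stop at the $r$-th positive answer. At most $\binom Qr$
sequences of answers end in this way. Each of them fixes $r$ digits, so it has probability at most
$\ell^{-r}$. Finally, $\binom Qr\ell^{-r}\le(2\ee\eps)^r\le(2\ee\eps)^{M/2}$.
\end{proof}

\begin{lemma}\label{l:lb1}
For binary strings and $\tau\le2^{-17}n$, we have $s=\Omega(n/\tau)$.
\end{lemma}
\begin{proof}
Let $\ell=(\tau+1)/\eps$ and $M=\lfloor n/(3\ell)\rfloor-1=\Omega(n/\tau)$. Consider the string
$0^\ell10^\ell$ followed by $0^\ell\enc(\xi_u)0^\ell$ for $u=1,\dots,M$, where the digits are
independent and uniform. The digit $\xi_u$ is revealed by the \IPM{} query for $0^\ell10^\ell$ in
$0^\ell\enc(\xi_u)0^\ell$. It is also revealed by the \LCE{} query for position $0$ and the start
of $\enc(\xi_u)$. For a fixed value of the index, run these $M$ queries and confirm each result
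with one more question. This is a procedure with at most $\eps M\ell$ questions, and it finds all
digits when the index is the correct one. By Lemma~\ref{l:search} and a union bound,
$1\le2^s(2\ee\eps)^{M/2}$, so $s\ge M$.
\end{proof}

The main case uses the following inequality.

\begin{fact}[Bollob\'as~\cite{Bol}]\label{f:bol}
Let $(A_i,B_i)$, for $i\in I$, be pairs of sets with $|A_i|\le h$ and $|B_i|\le Q$. If
$A_i\cap B_j=\emptyset$ holds exactly when $i=j$, then $|I|\le\binom{h+Q}{h}$.
\end{fact}

\begin{lemma}\label{l:lb2}
For binary strings and $\tau\le n^{1/4}$, we have $s=\Omega(n/(\lambda\log\lambda))$.
\end{lemma}
\begin{proof}
Let $\ell=\lceil2^{20}\lambda\log\lambda\rceil\le\lambda^{23}$ and
$k=\lceil\tau/(\eps\ell)\rceil$. Since $\tau\le\lambda\log n$, we have
$k-1\le\log n/(2^8\log\lambda)$, and so $\ell^{k-1}\le n^{1/10}$. As $\ell=O(n^{1/4}\log n)$, it
follows that $2k\ell\cdot\ell^k\le n$. Let $m$ be the largest multiple of $\ell^k$ with
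$2mk\ell\le n$, and let $M=mk$. Then $M\ge n/(4\ell)$, so it suffices to show that $s\ge M$.

Let $U=[0\dd\ell)^k$, and let $\mathcal Y\subseteq U^m$ consist of the sequences in which all
elements of $U$ appear equally often. We have
\[
|\mathcal Y|=\frac{m!}{((m/|U|)!)^{|U|}}\ge\frac{(m/\ee)^m}{(m/|U|)^m}\ge\ee^{-M}\ell^M.
\]
Choose $y\in\mathcal Y$ and a permutation $\pi$ of $[1\dd m]$ uniformly and independently. Set
$z_i=y_{\pi(i)}$ and $S=\enc(y)\enc(z)$. Note that $z$ is uniform in $\mathcal Y$, both given
$\pi$ and given $y$. For each $i$, run the query that tests whether the fragments encoding $z_i$
and $y_{\pi(i)}$ are equal. All $m$ answers are positive, and the queries make at most
$m\tau\le\eps M\ell$ probes. Call $(y,\pi)$ \emph{exposed} if the probes hit at least $M/2$ of the
$M$ ones of $\enc(z)$. We bound the probabilities of both outcomes.

\medskip\noindent\textbf{Case I: $(y,\pi)$ is exposed.}
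Fix $\pi$ and a value of the index. Every probe to $\enc(y)$ or $\enc(z)$ is then a question about
a digit of $z$. For $z$ uniform in $U^m$, Lemma~\ref{l:search} applies. Conditioning on
$z\in\mathcal Y$ multiplies probabilities by at most $\ee^M$. A union bound over the index gives
\[
\Pr[\text{exposed}]\le2^s\,\ee^M(2\ee\eps)^{M/2}.
\]

\noindent\textbf{Case II: $(y,\pi)$ is not exposed.}
Fix $y$ and a value of the index. Let $\mathcal Z$ be the set of $z\in\mathcal Y$ such that
$\enc(y)\enc(z)$ has this index and $z$ arises from some $\pi$ for which $(y,\pi)$ is not exposed.
Fix one such permutation $\pi_z$ for each $z\in\mathcal Z$, and consider its $m$ queries. Within
$\enc(z)$, let $F_z$ be the set of probed ones, $H_z$ the set of unprobed ones, and $N_z$ the set
of probed zeros. Then $|H_z|>M/2$, $|N_z|\le Q:=\lfloor\eps M\ell\rfloor$, and
$H_z\cap N_z=\emptyset$.

Suppose that $z,z'\in\mathcal Z$ satisfy $F_z=F_{z'}$ and $H_{z'}\cap N_z=\emptyset$. Then
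$\enc(z')$ agrees with $\enc(z)$ at every position probed by the queries of $\pi_z$. The index and
$y$ are also the same, so these queries run identically on $\enc(y)\enc(z')$. Their positive
answers show that $z'_i=y_{\pi_z(i)}=z_i$ for all $i$, that is, $z'=z$.

Hence Fact~\ref{f:bol} applies to the pairs $(H_z,N_z)$ over all $z$ with a given set $F_z=F$.
With $h=M-|F|>M/2$, the number of such $z$ is at most
\[
\binom{h+Q}{h}\le(\ee(1+2\eps\ell))^h\le(3\ee\eps\ell)^h,
\]
where we used $\eps\ell\ge1$. There are $\binom Mh\ell^{M-h}$ possible sets $F$ of size $M-h$.
Summing over $h>M/2$ gives $|\mathcal Z|\le2^M\ell^M(3\ee\eps)^{M/2}$. We divide by $|\mathcal Y|$
and sum over the index to obtain
\[
\Pr[\text{not exposed}]\le2^s(2\ee)^M(3\ee\eps)^{M/2}.
\]

The two probabilities sum to $1$, and $12\ee^3\eps<1/16$. Thus
$1\le2^{s+1}(12\ee^3\eps)^{M/2}\le2^{s+1-2M}$, which gives $s\ge M$.
\end{proof}

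\begin{proof}[Proof of Theorem~\ref{thm:lb}]
If $\tau>n^{1/4}$, then $\kappa=O(1)$ and we use Lemma~\ref{l:lb1}. If $\log n\le\tau\le n^{1/4}$,
then $\lambda=\Theta(\tau/\log n)$ and Lemma~\ref{l:lb2} gives $s=\Omega(\kappa n/\tau)$.

Now let $\tau<\log n$ and $\beta=\lfloor\min\{\log\sigma,\log n/(8\tau)\}\rfloor$. The claimed
bound is $O((\beta+1)n)$. Lemma~\ref{l:lb2} gives $s=\Omega(n)$, which suffices if $\beta<4$. For
$\beta\ge4$, we follow Kosolobov~\cite{Kos} and use an alphabet of size $2^\beta$. The string
starts with a fixed dictionary of all strings of length $4\tau$, of which there are at most
$\sqrt n$. It continues with $\lfloor n/(8\tau)\rfloor$ arbitrary strings of length $4\tau$, which
form a \emph{free part} of length $n'=\Theta(n)$.

Test each of these strings for equality with its copy in the dictionary. The tests probe at most
$n'/4$ letters of the free part. The index, the set of probed positions of the free part, and the
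letters at those positions determine the whole string, because the same tests succeed on any other
string of this form with the same data. Hence $s+n'+\beta n'/4\ge\beta n'$, and so
$s\ge\beta n'/2$.
\end{proof}

\section{Other Internal Queries}\label{sec:apps}

Apart from \IPM{} and \LCE{} queries in both directions, the operations of the \texttt{PILLAR}
model~\cite{CKW} are trivial on a read-only string. Theorem~\ref{thm:main} therefore implements
every \texttt{PILLAR} operation in $O(\tau)$ time, and Theorem~\ref{thm:lb} shows that it does so
in optimal space over polynomial alphabets, up to $O(1)$ words.

A \emph{cyclic equivalence} query asks for all rotations that turn one fragment into another. A
\emph{2-period} query asks for the smallest period of a fragment, provided that it is at most half
of the fragment's length. A \emph{period} query asks for all periods of a fragment, as arithmetic
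progressions. The first two reduce to $O(1)$ \IPM{} and \LCE{} queries, and the third to
$O(\log n)$ of them~\cite{KRRW}. We obtain the following improvement of the corresponding result
of~\cite{BCS}.

\begin{corollary}
For every $\tau\in[1\dd n]$, a read-only string of length $n$ has a data structure of
$O(\kappa n/\tau+\log n)$ bits that answers cyclic equivalence and 2-period queries in $O(\tau)$
time and period queries in $O(\tau\log n)$ time. It can be built in $O(n)$ expected time using
$O(n/\tau)$ words. For $\tau=O(n/\log^2n)$, the same query times are achieved by a data structure
built deterministically in $O(n\log_{n/\tau}n)$ time and $O(n/\tau)$ words.
\end{corollary}

\end{document}
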